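\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\DTIME}{\mathrm{DTIME}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\restr}{\upharpoonright}

\title{Tight Autoreducibility Separations for NP-Complete Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the separations of Hitchcock and Shafei between
autoreducibility notions for $\NP$-complete sets. From their hypothesis
that $\NP$ contains a p-generic set, we obtain:
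\begin{itemize}
\item a 5-tt-complete set for $\NP$ that is tt-autoreducible and not
  btt-autoreducible;
\item for each $k\ge2$, a 3-T-complete set for $\NP$ that is
  $k$-T-autoreducible and not $(2^k-2)$-tt-autoreducible;
\item for each $k\ge5$, a $k$-tt-complete set for $\NP$ that is
  $k$-tt-autoreducible and not $(k-1)$-T-autoreducible;
\item a T-complete set for $\NP$ that is not tt-autoreducible.
\end{itemize}
From the hypothesis that $\NP$ contains a p-random set, we obtain:
\begin{itemize}
\item for each $k\ge2$, a $k$-tt-complete set for $\NP$ that is
  $k$-tt-autoreducible and is neither $(k-1)$-T-autoreducible nor
  $(k-1)$-T-complete.
\end{itemize}
The first and fourth results answer two questions of Hitchcock and Shafei.
In the other three, the gap between the query bounds is the smallest
possible. We also prove, with no hypothesis, that $k$-tt-complete sets for
$\NP$ are $k$-tt-autoreducible with polynomial advice.
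\end{abstract}

\section{Introduction}

A set is autoreducible if the membership of each string can be recovered
from the membership of other strings \cite{Tra70,Amb84}. For a complete
set, it is natural to compare the number of queries needed for this task
with the number needed to decide $\SAT$. In the case of $\NP$, the
nontrivial m-complete sets are m-autoreducible \cite{GOPSZ07} and the
T-complete sets are T-autoreducible \cite{BF92}. This paper concerns the
polynomial-time reducibilities that lie in between.

More is known for exponential-time classes. Buhrman, Fortnow, van Melkebeek,
and Torenvliet \cite{BFvMT00} proved that the 2-tt-complete sets for $\EXP$
are all 2-tt-autoreducible, while some 3-tt-complete set is not even
btt-autoreducible. Nguyen and Selman \cite{NS14} constructed sets that are
$k$-T-complete for $\NEXP$ and not $(2^k-2)$-tt-autoreducible, and a
T-complete set for $\NEXP$ that is not tt-autoreducible.

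Results of this kind for $\NP$ require an assumption. Hitchcock and Shafei
\cite{HS18} used the \emph{Genericity Hypothesis}, which says that $\NP$
contains a p-generic set \cite{AFH87,AB00}. It is implied by the
\emph{Measure Hypothesis}, which says that $\NP$ contains a p-random set
\cite{LM96,ATZ97}. They separated $k$-T-autoreducibility from
$k$-tt-autoreducibility, $k$-tt-autoreducibility from $(k-1)$-tt- and
$(k-2)$-T-autoreducibility for $k\ge3$, and tt-autoreducibility from
btt-autoreducibility. In each case the separating set is complete under the
more powerful reducibility. To separate $k$-tt from $(k-1)$-T they assumed
a p-generic set in $\NP\cap\coNP$. They asked whether a $k$-tt-complete
set, for some fixed $k$, can fail to be btt-autoreducible, and whether a
T-complete set can fail to be tt-autoreducible. We answer both questions
under the Genericity Hypothesis (Theorems \ref{th:btt} and \ref{th:tt}) and
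tighten the bounded-query separations (Theorems \ref{th:kT} and
\ref{th:ktt}). Table \ref{table:results} lists the results.

The sets in \cite{HS18} are complete under honest reductions, and an honest
$k$-tt-complete set is always $k$-tt-autoreducible \cite{HS18}. So the
first question calls for a different construction. We start from the one of
Buhrman et al.\ for $\EXP$. It stores each bit $s$ of a complete set as a
pair
\begin{equation}\label{eq:pair}
(s,g)\ \text{ if } b=0,\qquad\qquad (g,s)\ \text{ if } b=1,
\end{equation}
where $b$ is the membership bit of one short string and $g$ is free for
diagonalization. An autoreduction on the short string cannot read $b$, and
so does not know which entry to trust. The obstacle in $\NP$ is that
\eqref{eq:pair} is not monotone in $b$. We overcome it with a monotone
four-bit code that conceals $b$ equally well. The code is built around the
pair $s\vee c$, $s\wedge c$ of Lutz and Mayordomo \cite{LM96}. To handle
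adaptive autoreductions, we also refine the game argument of
\cite{BFvMT00} so that it counts the oracle bits on which a winning
strategy depends (Lemma \ref{le:game}).

Under the Genericity Hypothesis, our separation of $k$-tt from $(k-1)$-T
requires $k\ge5$. Under the Measure Hypothesis we prove it for all $k\ge2$,
for completeness as well as autoreducibility (Theorem \ref{th:measure}).
The completeness separation is listed as open in \cite{HS18}. It is not
among those of Ambos-Spies and Bentzien \cite{AB00}, and the earlier proofs
assume hard sets in $\NP\cap\coNP$ \cite{PS04,HS18,HS18b}. Our proof
replaces that assumption by $k$ conditions in $\NP$ such that any $k-1$ of
them fail together infinitely often, while all $k$ fail together only
finitely often.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:generic} contains
the results that follow from the Genericity Hypothesis, and Section
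\ref{sec:stronger} those that use stronger assumptions. Section
\ref{sec:advice} proves the nonuniform autoreducibility of 2-tt-complete
sets that was conjectured in \cite{HS18}. Section \ref{sec:conclusion}
describes what remains open.

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{|l|c|c|c|l|}
\hline
hypothesis & complete & autoreducible & not autoreducible & theorem\\
\hline\hline
p-generic in $\NP$ & 5-tt and 3-T & tt & btt & \ref{th:btt}\\
\hline
p-generic in $\NP$ & 5-tt and 3-T & $k$-T & $(2^k-2)$-tt &
  \ref{th:kT} ($k\ge2$)\\
\hline
p-generic in $\NP$ & $k$-tt and $(k-2)$-T & $k$-tt & $(k-1)$-T &
  \ref{th:ktt} ($k\ge5$)\\
\hline
$\E$-bi-immune in $\NP$ & polylog-T & T & tt & \ref{th:tt}\\
\hline
p-random in $\NP$ & $k$-dtt & $k$-dtt & $(k-1)$-T &
  \ref{th:measure} ($k\ge2$)\\
\hline
p-generic in $\NP\cap\coNP$ & 3-tt and 2-T & tt & btt & \ref{th:conp}\\
\hline
\end{tabular}
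\caption{Under the hypothesis in the first column, a single set in $\NP$
has the properties in the next three columns.}
\label{table:results}
\end{center}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Binary strings are ordered by length and then lexicographically. We write
$X[x]=1$ if $x\in X$ and $X[x]=0$ otherwise. The sequence of bits $X[y]$
with $y<x$ is denoted $X\restr x$. Its length determines $x$, and time
polynomial in this length means time $2^{O(|x|)}$. Recall that $\SAT$
belongs to $\E=\DTIME(2^{O(n)})$.

Reductions run in polynomial time and are named as in \cite{LLS75}. A $k$-T
reduction makes at most $k$ adaptive queries, a $k$-tt reduction makes at
most $k$ nonadaptive queries, and a $k$-dtt reduction outputs the
disjunction of $k$ nonadaptive queries. A btt reduction is a $k$-tt
reduction for some $k$. Every $k$-T reduction can be simulated by a
$(2^k-1)$-tt reduction. An \emph{autoreduction} of $A$ is a reduction from
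$A$ to $A$ that does not query its input. We may assume that a reduction
obeys its time bound and its restrictions on queries with every oracle.

A \emph{simple extension function} is a partial function
$\varphi:\bits^*\to\bits$ whose domain and values are computable in
polynomial time. A set $G$ is \emph{p-generic} \cite{AFH87,AB00} if,
whenever such a $\varphi$ is defined on $G\restr x$ for infinitely many
$x$, there is an $x$ with $\varphi(G\restr x)=G[x]$. A set is
\emph{$\E$-bi-immune} if neither it nor its complement has an infinite
subset in $\E$. Every p-generic set is $\E$-bi-immune, since such a subset
would give an extension function that is always wrong. A \emph{martingale}
is a function $d:\bits^*\to[0,\infty)$ with
$2d(\alpha)=d(\alpha0)+d(\alpha1)$. A set $R$ is \emph{p-random}
\cite{Lut92} if every polynomial-time martingale is bounded on the prefixes
$R\restr x$.

Each construction uses a sufficiently large constant $h\ge2$. Put
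\[ t_1=h+1,\qquad t_{i+1}=2^{t_i}. \]
\emph{Stage} $i$ consists of the strings $x$ with $t_i\le|x|<t_{i+1}$. For
large $i$, a given reduction on an input of length $t_i$ queries only
strings shorter than $t_{i+1}$. We name two disjoint families of strings.
\begin{itemize}
\item $w_{i,0},w_{i,1},\ldots$ are the strings of length $t_i$ that begin
  with 0, in order. We call $w_{i,0}=0^{t_i}$ the \emph{pivot} of stage $i$.
\item For $1\le j\le2^h$, $\pair{y,j}$ is the string $1y$ followed by the
  $j$th string of length $h$. For fixed $y$, all of these strings have the
  same length and so lie in the same stage.
\end{itemize}

A p-generic set can be forced at boundedly many places at once. The next
lemma is a version of the bounded extension lemma of \cite{AB00} (see also
\cite{HS18}), with a proof for the form that we use.

\begin{lemma}\label{le:force}
Let $G$ be p-generic, let $\ell$ be a constant, and let $I$ be an infinite
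set of stages. For each $i\in I$, let $L_i$ be a set of at most $\ell$
strings of stage $i$, and let a bit $\beta_x$ be given for each
$x\in L_i$. Suppose that from $G\restr0^{t_i}$ one can decide whether
$i\in I$ and compute $L_i$ in time $2^{O(t_i)}$, and compute each $\beta_x$
in time $2^{O(|x|)}$. Then for infinitely many $i\in I$ we have
$G[x]=\beta_x$ for all $x\in L_i$.
\end{lemma}
\begin{proof}
Let $I_j$ be the set of $i\in I$ such that $G[x]=\beta_x$ for the first $j$
strings of $L_i$, or for all of them if $|L_i|<j$. We need $I_\ell$ to be
infinite. If it is not, there is a $j$ such that $I_j$ is infinite and
$I_{j+1}$ is finite. For every $i\in I_j$ beyond some $i_0$, the set $L_i$
then has a $(j+1)$st string $x$, and $G[x]\ne\beta_x$. From $G\restr x$ we
can recognize these strings $x$ and compute $\beta_x$ in time $2^{O(|x|)}$.
With a polynomial clock attached, this procedure defines a simple extension
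function. It is defined infinitely often along $G$ and is wrong each time,
which contradicts genericity.
\end{proof}

\section{Separations Under the Genericity Hypothesis}\label{sec:generic}

Hitchcock and Shafei \cite{HS18} obtained a tt-complete set that is
tt-autoreducible and not btt-autoreducible. Our first theorem lowers the
number of queries needed for completeness from unbounded to five.

\begin{theorem}\label{th:btt}
If $\NP$ contains a p-generic set, then there is a set that is
\begin{itemize}
\item 5-tt-complete and 3-T-complete for $\NP$,
\item tt-autoreducible, and
\item not btt-autoreducible.
\end{itemize}
\end{theorem}

The proof needs four lemmas. They involve a parameter $m\ge0$, which will
be 0 except in Theorem \ref{th:ktt}.

We first describe the code. Given bits $s$ and $b$ and a vector
$g=(g_1,g_2,g_3,e_1,\ldots,e_m)$ of \emph{control bits}, let
\begin{align*}
p_0&=g_1\vee(b\wedge g_3), &
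c&=g_1\vee(b\wedge g_2)\vee e_1\vee\cdots\vee e_m,\\
p_1&=(g_1\vee g_2)\wedge(b\vee g_3), &
u&=s\vee c,\qquad v=s\wedge c.
\end{align*}
The \emph{cell} function is
\[ C(s,b,g)=(p_0,p_1,e_1,\ldots,e_m,u,v)\in\bits^{m+4}. \]
It is monotone in all of its arguments. We use $p_0,p_1,e_j,u,v$ also as
names for the coordinates. Let $P(s,b)=\{C(s,b,g)\mid g\in\bits^{m+3}\}$.
For $\sigma=(\sigma_0,\sigma_1)\in\bits^2$, let
\[ D(\sigma)=(1-\sigma_0,\,1-\sigma_1,\,0,\ldots,0,\,1,\,0)\in\bits^{m+4}. \]
Finally, define the sets of coordinates
\[ S(b,0)=\{p_b,v\},\qquad S(b,1)=\{p_b,e_1,\ldots,e_m,u\}, \]
and note that $|S(b,0)|+|S(b,1)|=m+4$.

\begin{lemma}\label{le:cell}
The following hold for each $b\in\bits$.
\begin{enumerate}
\item We have $c=p_b\vee e_1\vee\cdots\vee e_m$. If $c=0$ then $s=u$, and
  if $c=1$ then $s=v$.
\item For every $\sigma$, we have $D(\sigma)\in P(\sigma_b,b)$.
\item For every $\sigma$, flipping any one coordinate of $D(\sigma)$ that
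  lies in $S(b,\sigma_b)$ gives a member of $P(1-\sigma_b,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $b=0$ then $p_0=g_1$, and if $b=1$ then $p_1=g_1\vee g_2$. This gives
part 1.

For fixed $b$, the pair $(p_0,p_1)$ can be given any value
$(\pi_0,\pi_1)$. Take $(g_1,g_2,g_3)=(\pi_0,1,\pi_1)$ if $b=0$, and
$(g_1,g_2,g_3)=(0,\pi_1,\pi_0)$ if $b=1$. Hence $P(s,b)$ consists of all
vectors $(p_0,p_1,e_1,\ldots,e_m,s\vee c,s\wedge c)$ with
$c=p_b\vee e_1\vee\cdots\vee e_m$. In particular, a vector with
$(u,v)=(1,0)$ belongs to $P(1-c,b)$. In $D(\sigma)$ we have
$c=1-\sigma_b$, which gives part 2.

For part 3, flipping a coordinate of $S(b,\sigma_b)$ other than $u$ or $v$
changes $c$ and keeps $(u,v)=(1,0)$. The result lies in $P(1-\sigma_b,b)$.
If $\sigma_b=1$, flipping $u$ gives $c=u=v=0$, and the result lies in
$P(0,b)$. If $\sigma_b=0$, flipping $v$ gives $c=u=v=1$, and the result
lies in $P(1,b)$.
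\end{proof}

Thus the same vector $D(\sigma)$ encodes $\sigma_0$ when $b=0$ and
$\sigma_1$ when $b=1$, just as the pair $\sigma$ does in \eqref{eq:pair}.

Next consider $N$ cells in a fixed order. A \emph{strategy for $b$} is a
sequence $\tau=(\tau_1,\ldots,\tau_N)$ of functions such that
\[ \tau_j(s_1,\ldots,s_j)\in P(s_j,b) \]
for all bits $s_1,\ldots,s_j$. It fills in the cells one at a time, without
knowing the bits that later cells must encode. The choice of $b$ in the
following proof is the quantifier exchange of \cite[Claim 3.1]{BFvMT00}.
The additional ingredient is the set $Q$ and the bound on its size.

\begin{lemma}\label{le:game}
Let $T$ be a Boolean decision tree whose variables are the coordinates of
$N$ cells together with a further set $Z$ of variables. Let $a$ be an
assignment to $Z$. There are a bit $b$, a strategy $\tau$ for $b$, and a
set $Q\subseteq Z$ of variables that occur in $T$, such that
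\[ T\big(a',\tau_1(s_1),\ldots,\tau_N(s_1,\ldots,s_N)\big)=1-b \]
for all $s_1,\ldots,s_N\in\bits$ and all assignments $a'$ to $Z$ that agree
with $a$ on $Q$. If $T$ has depth at most $m+4$, we can also ensure that
$|Q|\le m+4$.
\end{lemma}
\begin{proof}
We use induction on $N$, for all $Z$ and $a$ at once. If $N=0$, let
$b=1-T(a)$ and let $Q$ be the set of variables that $T$ reads on $a$.

Let $N\ge1$. For each $\sigma\in\bits^2$, add the coordinates of the first
cell to $Z$, extend $a$ by $D(\sigma)$, and apply the induction hypothesis
to the other $N-1$ cells. Call the results $b_\sigma$, $\tau^\sigma$, and
$Q_\sigma$.

We claim that there are a bit $b$ and pairs $\sigma^0,\sigma^1$ such that
\[ (\sigma^s)_b=s\quad\text{and}\quad b_{\sigma^s}=b\qquad(s=0,1). \]
If for each value of $\sigma_0$ there is a $\sigma_1$ with $b_\sigma=0$,
then $b=0$ works. Otherwise there is a bit $\rho$ with
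$b_{(\rho,0)}=b_{(\rho,1)}=1$, and we take $b=1$ and $\sigma^s=(\rho,s)$.
Now there are two cases.
\begin{enumerate}
\item For some $s$, a coordinate of the first cell lies in $S(b,s)$ but not
  in $Q_{\sigma^s}$. Let $\tau_1(s)=D(\sigma^s)$, and let $\tau_1(1-s)$ be
  $D(\sigma^s)$ with that coordinate flipped. These values are allowed by
  parts 2 and 3 of Lemma \ref{le:cell}. Both agree with $D(\sigma^s)$ on
  $Q_{\sigma^s}$. So we may follow $\tau^{\sigma^s}$ on the remaining
  cells, whatever $s_1$ is, and take $Q=Q_{\sigma^s}\cap Z$.
\item For both values of $s$, the set $Q_{\sigma^s}$ contains the
  coordinates $S(b,s)$ of the first cell. Let
  $\tau_1(s_1)=D(\sigma^{s_1})$, follow $\tau^{\sigma^{s_1}}$ on the
  remaining cells, and take $Q=(Q_{\sigma^0}\cup Q_{\sigma^1})\cap Z$.
\end{enumerate}
In either case $T$ outputs $1-b$ by the induction hypothesis. Suppose that
$T$ has depth at most $m+4$, so that each $|Q_\sigma|\le m+4$. The bound on
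$Q$ is immediate in the first case. In the second case,
\[ |Q|\le\big(m+4-|S(b,0)|\big)+\big(m+4-|S(b,1)|\big)=m+4. \qedhere \]
\end{proof}

We can now define the set. Fix a p-generic set $G\in\NP$. Besides $m$, the
construction depends on a sequence of functions $f_i:\bits^{r_i}\to\bits$
such that
\begin{itemize}
\item $f_i(0,\ldots,0)=0$ and $f_i(1,\ldots,1)=1$, and
\item $2^{r_i}\le t_i$, and the truth table of $f_i$ is computable in time
  polynomial in $t_i$.
\end{itemize}
A constant sequence meets the second requirement once $h$ is large. We also
take $2^h\ge2(m+4)$.

Each stage $i$ has a \emph{register} $a_i\in\bits^{r_i}$ and a bit $b_i$.
Their control strings are the $w_{i,a}$, where $a\in\bits^{r_i}$ is read as
a binary numeral. Define
\[
(a_i,b_i)=\begin{cases}
(0^{r_i},0) & \text{if no control string is in $G$,}\\
(a,f_i(a)) & \text{if $w_{i,a}$ is the only control string in $G$,}\\
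(1^{r_i},1) & \text{if two or more control strings are in $G$.}
\end{cases}
\]
Then $b_i=f_i(a_i)$ always holds. Also $(a_i,b_i)$ is a monotone function
of the bits $G[w_{i,a}]$, even if $f_i$ is not monotone.

Each string $y$ has a cell. If $\pair{y,1}$ lies in stage $i$, we say that
the cell belongs to stage $i$, and its value is
\[ C\big(\SAT[y],\ b_i,\ (G[\pair{y,1}],\ldots,G[\pair{y,m+3}])\big). \]
The set $A$ stores these data as follows.
\begin{itemize}
\item $A[0^{t_i}]=b_i$.
\item For $1\le j\le r_i$, both $A[w_{i,2j-1}]$ and $A[w_{i,2j}]$ equal the
  $j$th bit of $a_i$.
\item For $1\le j\le m+4$, both $A[\pair{y,2j-1}]$ and $A[\pair{y,2j}]$
  equal the $j$th coordinate of the cell of $y$.
\end{itemize}
No other string is in $A$. Two strings that store the same bit in the last
two items are called \emph{twins}.

\begin{lemma}\label{le:upper}
The set $A$ is $(m+5)$-tt-complete and $(m+3)$-T-complete for $\NP$. It has
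an autoreduction that makes at most one query on inputs that are not
pivots, and on input $0^{t_i}$ evaluates $f_i$ by querying bits of $a_i$.
\end{lemma}
\begin{proof}
For $x$ in stage $i$, the bit $A[x]$ is a monotone, polynomial-time
computable function of at most $t_i+m+4$ bits of $G$ and $\SAT$. These bits
belong to strings no longer than $x$, and $t_i\le|x|$. An $\NP$ machine
guesses a subset of these strings with a membership witness for each,
treats the remaining bits as 0, and evaluates the function. By
monotonicity, it accepts exactly $A$.

To decide whether $y\in\SAT$, query the pivot of the stage of $y$'s cell to
learn $b$. Then query $p_b,e_1,\ldots,e_m$ in that cell, followed by $u$ or
$v$ as in part 1 of Lemma \ref{le:cell}. This takes $m+3$ adaptive queries.
Querying the pivot and the whole cell takes $m+5$ nonadaptive queries.

The autoreduction computes $b_i=f_i(a_i)$ on a pivot, queries the twin of
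any input that has one, and rejects all other inputs.
\end{proof}

\begin{lemma}\label{le:lower}
Suppose that $f_i=f$ for infinitely many $i$.
\begin{enumerate}
\item If $f$ depends on $n$ of its variables, then $A$ is not
  $(n-1)$-tt-autoreducible.
\item If $f$ is the disjunction of $m+5$ variables, then $A$ is not
  $(m+4)$-T-autoreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $M$ is an autoreduction of the kind excluded in part 1 or
part 2. Let $r$ be the arity of $f$. Let $I$ consist of the stages $i$ with
$f_i=f$ that are large enough for $M(0^{t_i})$ to query only strings
shorter than $t_{i+1}$.

Fix $i\in I$ and run $M(0^{t_i})$ with all possible sequences of answers.
This gives a query tree of bounded size, in which the pivot $0^{t_i}$ does
not occur. We treat its queries as follows.
\begin{itemize}
\item If a query is shorter than $t_i$, its answer depends only on
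  $G\restr0^{t_i}$ and on $\SAT$ below length $t_i$. We compute the answer
  in time $2^{O(t_i)}$ and substitute it.
\item If a query of stage $i$ stores no bit, we substitute 0.
\item Any other query stores a bit of $a_i$ or a coordinate of a cell of
  stage $i$. We replace it by a variable for that bit. Twins get the same
  variable.
\end{itemize}
The result is a decision tree $T$. Its variables are the set $Z$ of $r$
register bits and the coordinates of the cells of some strings
$y_1<\cdots<y_N$, where $N$ is bounded independently of $i$. On the true
values of its variables, $T$ outputs $M^A(0^{t_i})$.

We choose $a\in\bits^r$ and apply Lemma \ref{le:game} to obtain $b$,
$\tau$, and $Q$. We then find an $a'$ that agrees with $a$ on $Q$ and has
$f(a')=b$.
\begin{enumerate}
\item In part 1, $M$ is nonadaptive, so at most $n-1$ variables occur in
  $T$. Take a register bit on which $f$ depends and which does not occur in
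  $T$. Choose $a$ so that flipping this bit changes $f(a)$. The bit is not
  in $Q$, so either $a$ or its flipped version can serve as $a'$.
\item In part 2, choose $a=0^r$. The tree has depth at most $m+4$, so
  $|Q|\le m+4<r$. If $b=0$, let $a'=a$. If $b=1$, let $a'$ have a single 1
  in a position outside $Q$.
\end{enumerate}
All of these objects have bounded size and can be found from $T$ by
exhaustive search. We now prescribe the following values for $G$.
\begin{itemize}
\item Among the $2^r$ control strings of the register, exactly $w_{i,a'}$
  is in $G$.
\item For $1\le j\le N$, the bits
  $G[\pair{y_j,1}],\ldots,G[\pair{y_j,m+3}]$ form the least vector $g$ with
  \[ C(\SAT[y_j],b,g)=\tau_j(\SAT[y_1],\ldots,\SAT[y_j]). \]
  Such a $g$ exists because $\tau$ is a strategy for $b$.
\end{itemize}
This involves boundedly many strings, all of stage $i$. From
$G\restr0^{t_i}$ we can compute these strings, $a'$, $b$, and $\tau$ in
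time $2^{O(t_i)}$. The value prescribed at $x=\pair{y_j,l}$ additionally
requires $\SAT[y_1],\ldots,\SAT[y_j]$. Since $y_1,\ldots,y_j$ are shorter
than $x$, this value is computable in time $2^{O(|x|)}$.

By Lemma \ref{le:force}, $G$ takes all the prescribed values at some stage
$i\in I$. At that stage $a_i=a'$ and $b_i=b$, and the cells of
$y_1,\ldots,y_N$ are filled in according to $\tau$. Hence
$M^A(0^{t_i})=1-b$, whereas $A[0^{t_i}]=b$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:btt}]
Let $m=0$. Let $r_i$ be one more than the exponent of 2 in $i$, and let
$f_i$ be the disjunction of $r_i$ variables. Then $2^{r_i}\le2^i\le t_i$.
By Lemma \ref{le:upper}, $A$ is 5-tt-complete, 3-T-complete, and
tt-autoreducible. For every $n\ge1$, the disjunction of $n$ variables
occurs infinitely often among the $f_i$. By part 1 of Lemma \ref{le:lower},
$A$ is not $(n-1)$-tt-autoreducible for any $n$.
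\end{proof}

Our next theorem compares adaptive and nonadaptive autoreductions. The
$k$-T-complete sets of \cite{HS18} are shown there not to be
$k$-tt-autoreducible. For $k\ge3$ we raise the lower bound to $2^k-2$
queries, using sets that are already 3-T-complete. The bound is optimal
because $2^k-1$ nonadaptive queries always suffice.

\begin{theorem}\label{th:kT}
If $\NP$ contains a p-generic set, then for every $k\ge2$ there is a set
that is
\begin{itemize}
\item 5-tt-complete and 3-T-complete for $\NP$,
\item $k$-T-autoreducible, and
\item not $(2^k-2)$-tt-autoreducible, and hence not
  $(k-1)$-T-autoreducible.
\end{itemize}
\end{theorem}
\begin{proof}
Take the complete binary decision tree of depth $k$ with a different
variable at each of its $2^k-1$ internal nodes, and let it output the last
bit that it reads. The function $f$ that it computes has $f(0,\ldots,0)=0$
and $f(1,\ldots,1)=1$. It depends on every variable. To see this, direct
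the computation to the node of that variable, and set all variables below
its 0-branch to 0 and all variables below its 1-branch to 1. The output is
then the value of the chosen variable.

Use the construction with $m=0$ and $f_i=f$ for all $i$. Lemma
\ref{le:upper} gives completeness and a $k$-T autoreduction. Part 1 of
Lemma \ref{le:lower} applies with $n=2^k-1$.
\end{proof}

In the other direction, \cite{HS18} separates $k$-tt-autoreducibility only
from $(k-2)$-T-autoreducibility under the Genericity Hypothesis. Larger
cells give the optimal bound.

\begin{theorem}\label{th:ktt}
If $\NP$ contains a p-generic set, then for every $k\ge5$ there is a set
that is
\begin{itemize}
\item $k$-tt-complete and $(k-2)$-T-complete for $\NP$,
\item $k$-tt-autoreducible, and
\item not $(k-1)$-T-autoreducible.
\end{itemize}
\end{theorem}
\begin{proof}
Let $m=k-5$, and let every $f_i$ be the disjunction of $k$ variables. Apply
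Lemma \ref{le:upper} and part 2 of Lemma \ref{le:lower}.
\end{proof}

We now turn to unboundedly many queries. Pavan and Selman \cite{PS02} and
Hitchcock and Pavan \cite{HP07} separated T-completeness from
tt-completeness by using a hard witness as a key for access to $\SAT$.
Their hypotheses provide a key for every length. We adapt their idea to
autoreducibility and allow the key to be missing, in which case a
disjunction as in \cite{LM96} gives access to $\SAT$. As a result we need
only bi-immunity, which follows from the Genericity Hypothesis.

\begin{theorem}\label{th:tt}
If $\NP$ contains an $\E$-bi-immune set, then there is a T-complete set for
$\NP$ that is T-autoreducible and not tt-autoreducible. The set is complete
under reductions that make $(\log n)^{O(1)}$ queries.
\end{theorem}
\begin{proof}
Let $G\in\NP$ be $\E$-bi-immune. Fix a verifier for $G$ whose witnesses for
inputs of length $n$ have length exactly $q(n)$, where $q$ is an increasing
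polynomial. For $i\ge2$, let $W_i$ be the set of witnesses for
$0^{t_{i-1}}$. Since $t_{i-1}=\log t_i$, we can list $W_2,\ldots,W_i$ in
time $2^{O(t_i)}$.

Encode tuples so that a code is not in $0^*$ and is at least as long as
each component. Let $A$ contain the pivots that belong to $G$, together
with the following tuples for each $i\ge2$ and each $y$ of stage $i$:
\begin{align*}
&(1,0^{t_i},z) &&\text{if $z$ is a prefix of a member of $W_i$,}\\
&(2,y) &&\text{if $y\in\SAT$ or $W_i\ne\emptyset$,}\\
&(3,y,z) &&\text{if $y\in\SAT$ and $z\in W_i$.}
\end{align*}
We say that tuples of these forms have \emph{level} $i$, whether or not
they are in $A$. Their length is at least $t_i$. Clearly $A\in\NP$.

Let $y$ be in stage $i\ge2$; the finitely many shorter strings can be
handled by a table. One query of the first form tells us whether $W_i$ is
empty. If it is, then $\SAT[y]=A[(2,y)]$. Otherwise, $q(\log t_i)$ further
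queries of the first form produce some $z\in W_i$, and
$\SAT[y]=A[(3,y,z)]$. This reduction makes at most $q(\log|y|)+2$ queries.
So $A$ is T-complete, and it is T-autoreducible because every T-complete
set for $\NP$ is \cite{BF92}.

Assume that $M$ is a tt autoreduction of $A$. Let $J$ be the set of $i\ge2$
such that $M(0^{t_i})$ queries some $(3,y,z)$ with $z\in W_i$. The queries
do not depend on the oracle, and $t_i=2^{t_{i-1}}$. So
$\{0^{t_{i-1}}\mid i\in J\}$ is in $\E$. It is a subset of $G$, and
therefore $J$ is finite. On the other hand,
$I=\{i\ge2\mid W_i\ne\emptyset\}$ is infinite, since otherwise the
complement of $G$ would contain almost all pivots.

For large $i\in I$, the machine $M(0^{t_i})$ queries no tuple of level
above $i$ and no pivot $0^{t_j}$ with $j\ge i$. We can answer each of its
queries in time $2^{O(t_i)}$.
\begin{itemize}
\item Earlier pivots, tuples of level below $i$, and tuples
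  $(1,0^{t_i},z)$ are decided using $W_2,\ldots,W_i$ and $\SAT$ below
  length $t_i$.
\item A tuple $(2,y)$ of level $i$ is in $A$, because $i\in I$.
\item A queried tuple $(3,y,z)$ of level $i$ is not in $A$, because
  $i\notin J$.
\item No other queried string is in $A$.
\end{itemize}
Thus, in time $2^{O(t_i)}$, we can decide whether $i\in I$ and, for large
$i\in I$, compute $G[0^{t_i}]=M^A(0^{t_i})$. This splits an infinite set of
pivots into two sets in $\E$, one inside $G$ and one inside its complement.
One of the two is infinite, which contradicts bi-immunity.
\end{proof}

\section{Fewer Queries Under Stronger Hypotheses}\label{sec:stronger}

Theorem \ref{th:ktt} omits $k=2,3,4$. Its sets are also
$(k-1)$-T-complete, so they do not separate the completeness notions. The
Measure Hypothesis removes both limitations. The set below resembles the
one in \cite{HS18}, which splits $\SAT$ into $k$ pieces along a partition
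in $\NP\cap\coNP$. We split $\SAT$ along a cover by sets in $\NP$, and
analyze the cover with martingale forms of the two Borel--Cantelli lemmas.

\begin{theorem}\label{th:measure}
If $\NP$ contains a p-random set, then for every $k\ge2$ there is a set
that is
\begin{itemize}
\item $k$-dtt-complete for $\NP$ and $k$-dtt-autoreducible, and
\item neither $(k-1)$-T-complete for $\NP$ nor $(k-1)$-T-autoreducible.
\end{itemize}
\end{theorem}
\begin{proof}
Let $R\in\NP$ be p-random. Let $\ell_1\le\ell_2\le\cdots$ be the sequence
in which each positive integer $\ell$ occurs exactly $2^{(k-1)\ell}$ times.
Then $\ell_i\le i$, and
\begin{equation}\label{eq:sums}
\sum_i2^{-k\ell_i}=\sum_{\ell\ge1}2^{-\ell}=1,\qquad\qquad
\sum_i2^{-(k-1)\ell_i}=\sum_{\ell\ge1}1=\infty.
\end{equation}
Take $h\ge k+1$, and divide the strings $w_{i,2},\ldots,w_{i,k\ell_i+1}$
into $k$ consecutive blocks $B_{i,1},\ldots,B_{i,k}$ of size $\ell_i$. Call
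stage $i$ \emph{dead} if all $k$ of its blocks are disjoint from $R$. For a
finite bit sequence $\alpha$, we write $\Pr[\,\cdot\mid\alpha]$ for
probability when $R$ is replaced by a uniformly random extension of
$\alpha$.

We first show that only finitely many stages are dead. Let
\[ d_1(\alpha)=\sum_i\Pr[\text{stage $i$ is dead}\mid\alpha]. \]
By \eqref{eq:sums} the sum converges, and it defines a martingale. The
$i$th term is $2^{-k\ell_i}$ unless $\alpha$ reaches stage $i$. Since these
default values sum to 1, we can compute $d_1(\alpha)$ exactly in polynomial
time. Each dead stage eventually contributes 1 along $R$. As $d_1$ is
bounded along $R$, the number of dead stages is finite.

Let $A$ contain the pivots that belong to $R$. For $1\le j\le k$ and
$\pair{y,j}$ in stage $i$, put
\[ \pair{y,j}\in A\iff y\in\SAT\ \text{ and }\
   \big(B_{i,j}\cap R\ne\emptyset\ \text{ or stage $i$ is dead}\big). \]
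No other string is in $A$. The dead stages can be stored in a finite table,
so $A\in\NP$. For every $y$,
\[ \SAT[y]=A[\pair{y,1}]\vee\cdots\vee A[\pair{y,k}]. \]
Hence $A$ is $k$-dtt-complete. As in \cite{HS18}, we get an autoreduction
by mapping an input $x$ to an equivalent instance $y$ of $\SAT$ with
$|y|\ge|x|$ and then applying this identity.

We prove the two lower bounds together. Assume that $M$ is either a
$(k-1)$-T autoreduction of $A$ or a $(k-1)$-T reduction from $R$ to $A$.
Let $x_i=w_{i,0}$ in the first case and $x_i=w_{i,1}$ in the second. In
both cases
\begin{equation}\label{eq:correct}
M^A(x_i)=R[x_i]\qquad\text{for all } i.
\end{equation}
Simulate $M(x_i)$, answering queries shorter than $t_i$ according to $A$
and answering all other queries with 0. Given $R\restr0^{t_i}$, this takes
time $2^{O(t_i)}$. Let $o_i$ be the output. There are at most $k-1$
queries, so for some $j\le k$ no string of the form $\pair{y,j}$ is
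queried. Let $j_i$ be the least such $j$. Define $F_i$ to be the event that
\begin{itemize}
\item $B_{i,j}\cap R=\emptyset$ for every $j\ne j_i$,
\item $R[x_i]=1-o_i$, and
\item the member of $\{w_{i,0},w_{i,1}\}$ other than $x_i$ is not in $R$.
\end{itemize}
This event fixes $(k-1)\ell_i+2$ bits, all at length $t_i$. Given the bits
at shorter lengths, its probability is
$\varepsilon_i=2^{-(k-1)\ell_i-2}$.

We claim that $F_i$ occurs for infinitely many $i$. Suppose that it occurs
for no $i\ge i_0$, and let
\[ d_2(\alpha)=\prod_i\frac{1-\Pr[F_i\mid\alpha]}{1-\varepsilon_i}. \]
The product is over those $i\ge i_0$ for which $\alpha$ covers all strings
shorter than $t_i$, and $F_i$ is determined by running the simulation with
$\alpha$ in place of $R$. Each factor equals 1 when it first appears.
Appending a bit to $\alpha$ changes at most one existing factor and
preserves its average. So $d_2$ is a martingale, and it is computable in
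polynomial time. Along $R$, its value at the end of stage $n$ is
$\prod_{i=i_0}^n(1-\varepsilon_i)^{-1}$. This is unbounded by
\eqref{eq:sums}, which contradicts the randomness of $R$ and proves the
claim.

Choose $i$ such that $F_i$ occurs, stage $i$ is not dead, and all queries
of $M(x_i)$ are shorter than $t_{i+1}$. A string $\pair{y,j}$ of stage $i$
with $j\le k$ that is queried in the simulation has $j\ne j_i$, so it is
not in $A$. The pivot $w_{i,0}$ can be queried only if $x_i=w_{i,1}$, and
then it is not in $A$ either. All other queries of stage $i$ are outside
$A$ by definition. So every simulated answer is correct, and
$M^A(x_i)=o_i\ne R[x_i]$. This contradicts \eqref{eq:correct}.
\end{proof}

With the hypothesis on $\NP\cap\coNP$ from \cite{HS18}, monotonicity in $b$
is not needed. We can then use the original code \eqref{eq:pair} and match
the result of \cite{BFvMT00} for $\EXP$.

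\begin{theorem}\label{th:conp}
If $\NP\cap\coNP$ contains a p-generic set, then the sets in Theorems
\ref{th:btt} and \ref{th:kT} can be chosen to be 2-T-complete, and hence
3-tt-complete, for $\NP$.
\end{theorem}
\begin{proof}
Let $G\in\NP\cap\coNP$ be p-generic. Repeat the construction of Section
\ref{sec:generic} with the two-bit cell \eqref{eq:pair}, which has one
control bit $g$. An $\NP$ machine can guess and certify the exact values of
all relevant bits of $G$, and the cell is monotone in $s$. So $A\in\NP$.
Querying the pivot and then entry $b$ of the cell decides $\SAT$. The
autoreductions of Lemma \ref{le:upper} are unchanged.

Now $P(s,b)=\{\sigma\in\bits^2\mid\sigma_b=s\}$. In the proof of Lemma
\ref{le:game}, take $D(\sigma)=\sigma$ and always define $\tau$ and $Q$ as
in the second case. This proves that lemma except for the bound on $|Q|$.
Part 1 of Lemma \ref{le:lower} does not use this bound, so it still holds.
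The two theorems follow as before.
\end{proof}

\section{Autoreducibility with Advice}\label{sec:advice}

The autoreductions defeated above fail on pivots, and one bit of advice per
length would repair them there. This is a general phenomenon. Hitchcock and
Shafei \cite{HS18} suggested that the Measure Hypothesis might make all
2-tt-complete sets nonuniformly 2-tt-autoreducible. We show that this holds
for every $k$ and needs no hypothesis. Nonuniform autoreductions were
studied in \cite{BFvMT00}; the point here is that the number of queries is
preserved. The proof uses a greedy covering argument of the kind applied to
selective and membership-comparable sets by Ko \cite{Ko83} and by Amir,
Beigel, and Gasarch \cite{ABG03}.

\begin{theorem}\label{th:advice}
For every $k\ge1$, each $k$-tt-complete set for $\NP$ is
$k$-tt-autoreducible with $O(n^2)$ bits of advice. The same holds with
$k$-T in place of $k$-tt.
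\end{theorem}
\begin{proof}
Let $A$ be the complete set. The collection of finite sets $U\subseteq A$,
written as sorted lists, is in $\NP$. Let $M$ be a $k$-query reduction of
the given type from this collection to $A$. Let $K(U)$ be the set of all
strings that $M(U)$ queries under some sequence of answers. It is
computable in polynomial time and has at most $\ell=2^k-1$ elements. Say
that a finite set $V$ \emph{covers} $x$ if $x\in V$ or
$x\notin K(V\cup\{x\})$.

Let $Y\subseteq A\cap\bits^n$. We claim that some $V\subseteq Y$ with
$|V|\le\ell$ covers at least $|Y|/(\ell+1)$ members of $Y$. If
$|Y|\le\ell$, take $V=Y$. Otherwise, each $U\subseteq Y$ of size $\ell+1$
contains an $x\notin K(U)$, and $U\setminus\{x\}$ covers this $x$. By
averaging, some $V\subseteq Y$ of size $\ell$ covers at least
\[ \binom{|Y|}{\ell+1}\Big/\binom{|Y|}{\ell}=\frac{|Y|-\ell}{\ell+1} \]
members of $Y\setminus V$. It also covers its own $\ell$ members, which
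proves the claim.

Start with $Y=A\cap\bits^n$ and apply the claim repeatedly to the strings
not yet covered. After $O(n)$ rounds, every member of $A\cap\bits^n$ is
covered. The chosen sets $V$ form the advice. On input $x$, the
autoreduction looks for an advice set $V$ that covers $x$. It rejects if
there is none and accepts if $x\in V$. Otherwise it runs $M(V\cup\{x\})$.
This computation does not query $x$, and it returns $A[x]$ because
$V\subseteq A$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Three questions remain after these results.

Does the Genericity Hypothesis give a 3-tt- or 4-tt-complete set for $\NP$
that is not btt-autoreducible? A smaller monotone cell will not achieve
this. Suppose that $C(s,b,g)\in\bits^d$ is monotone and that $s$ is
determined by $b$ and $C(s,b,g)$. To conceal $b$ from an autoreduction that
examines the cell of a formula with $s=b$, we need
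$C(0,0,g)=C(1,1,g')$ for some $g$ and $g'$. Then, in the coordinatewise
order,
\[ C(0,0,\vec0\,)<C(1,0,\vec0\,)<C(0,0,g)<C(0,1,\vec1\,)<C(1,1,\vec1\,), \]
so $d\ge4$.

Does the Genericity Hypothesis separate $k$-tt-autoreducibility from
$(k-1)$-T-autoreducibility on $k$-tt-complete sets for $k=2,3,4$? We have
settled these three cases only under the Measure Hypothesis. The
corresponding question for completeness under the Genericity Hypothesis
remains open for every $k\ge2$.

Can the advice be removed from Theorem \ref{th:advice} for 2-tt
reductions? As noted in \cite{HS18}, a counterexample would show that
$\NP\ne\EXP$. By Theorem \ref{th:btt}, the advice cannot be removed for any
$k\ge5$ if the Genericity Hypothesis holds.

\end{document}
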